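# All 2-reflective corrections of two Lorentzian Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin corrected two Lorentzian Kac–Moody algebras of rank 3 by the Siegel modular forms $\Delta_5$ and $F_2$. We find all 2-reflective corrections of these algebras, for all arithmetic groups and all weights, and compute their root multiplicities. Exactly $17$ corrections of the first algebra and exactly $2$ of the second have simple zeros.

For this we determine all Siegel modular forms of genus 2, of any level, whose zeros and poles lie among the zeros of $\Delta_5$. Modulo constants they form a free abelian group of rank $154$. The conjugates of five infinite products, the first two being $\Delta_5$ and $F_2$, generate a subgroup of finite index.

## § 0. Introduction

In [GN1] Gritsenko and Nikulin studied the Kac–Moody algebras with symmetrized Cartan matrices
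$$
G_1=\begin{pmatrix}2&-2&-2\\-2&2&-2\\-2&-2&2\end{pmatrix},\qquad
G_2=\begin{pmatrix}4&-4&-12&-4\\-4&4&-4&-12\\-12&-4&4&-4\\-4&-12&-4&4\end{pmatrix}.
$$
They showed that Igusa's form $\Delta_5$ and a paramodular form $F_2$ are denominator functions of generalized Kac–Moody superalgebras with these real simple roots. Product expansions then gave the root multiplicities. We turn this existence theorem into a classification.

One algebra can have several corrections ([GN3], [GS]). The closest earlier result is due to Cléry and Gritsenko [CG]. For the subgroups of Hecke type of the paramodular groups, they proved that exactly eight forms vanish precisely, and simply, on the orbit of the diagonal. Four of these, $\Delta_5,\nabla_3,\nabla_2,\nabla_{3/2}$, correct $G_1$. Two others, $F_2$ and $Q_1$, correct $G_2$. We put no restriction on the group, the number of orbits in the divisor, or the multiplicities.

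We now give the precise statements. For $t=1,2,3,4$ let
$$
S_t=\{\alpha=(n,l,m)\in\mathbb Z^3 : t\mid m\},\qquad(\alpha,\alpha)=2(l^2-4nm).
$$
We also regard $\alpha$ as the binary form $\alpha(x)=nx_1^2+lx_1x_2+mx_2^2$. Let $W_t$ be the group generated by reflections in the vectors of square $2$. It has the lattice Weyl vector $\rho_t=(\frac1{2t},\frac12,\frac12)$. The closed chamber $\mathcal M_t$ containing $\rho_t$ consists of positive semidefinite forms.

The simple roots have Gram matrix $G_1$ for $t=1$ and $\frac12G_2$ for $t=2$. The cases $t=3,4$ come from [GN2]. Let $\mathfrak g_t$ be the corresponding Kac–Moody algebra.

For $Z=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)\in\mathbb H_2$ put $\mathbf q^\alpha=\exp(2\pi i(n\tau+lz+m\omega))$. A *correction* of $\mathfrak g_t$ is a holomorphic modular form with Fourier expansion
$$
\Phi=\sum_{w\in W_t}\det(w)\Bigl(\mathbf q^{w\rho_t}-\sum_{0\ne\alpha\in S_t\cap\mathcal M_t}\mathrm m(\alpha)\,\mathbf q^{w(\rho_t+\alpha)}\Bigr),\qquad \mathrm m(\alpha)\in\mathbb Z.\tag{0.1}
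$$
It may have any weight in $\frac12\mathbb Z$, any multiplier system, and any group commensurable with $Sp_4(\mathbb Z)$. By [GN1, §§ 3, 6], such a form is the denominator function $\mathbf q^{\rho_t}\prod_{\alpha>0}(1-\mathbf q^\alpha)^{\operatorname{mult}\alpha}$ of a generalized Kac–Moody superalgebra.

A correction is *2-reflective* if, for some $M\ge1$, its zeros are orthogonal to vectors of square $2$ in $U(M)\oplus S_t$. In coordinates, its divisor consists of surfaces
$$
n\tau+lz+m\omega+g+h(z^2-\tau\omega)=0,\qquad l^2-4nm-4gh=1,\tag{0.2}
$$
with $(n,l,m)\in S_t$, $g\in\mathbb Z$ and $h\in\frac M4\mathbb Z$. It is *strongly 2-reflective* if moreover its zeros are simple. These are the conditions (I)–(V) by which [GN3] defines a Lorentzian Kac–Moody algebra.

Some condition on the divisor is needed for a finite list, since any correction of $\mathfrak g_1$ can be multiplied by the theta series of $E_8$. We do not classify corrections with other divisors.

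For $b\in(\mathbb Z/2)^2$ put
$$
\theta_b(Z)=\sum_{y\in\mathbb Z^2}(-1)^{b\cdot y}\exp(\pi i\,{}^tyZy),\qquad V=\prod_b\theta_b(Z),\qquad U_b=\theta_b(2Z)\quad(b\neq0).
$$
We prove in Theorem 5.1 that *the strongly 2-reflective corrections of $\mathfrak g_1$ are exactly $\nabla_2$ and the sixteen forms*
$$
\tfrac1{64}\Delta_5\,V^{i}\,U_{10}^{i_{10}}\,U_{01}^{i_{01}}\,U_{11}^{i_{11}},\qquad i,\ i_b\in\{0,-1\},
$$
*and those of $\mathfrak g_2$ are exactly $F_2$ and $Q_1=F_2/(U_{10}U_{11})$.* Here $F_2$ is normalized as in (0.1). Thirteen of the seventeen corrections of $\mathfrak g_1$ are not in the list of [CG]. Theorem 5.1 also covers multiple zeros and the cases $t=3,4$, and gives all root multiplicities.

The main step is Theorem 3.3, the rank $154$ statement of the abstract. The first Fourier–Jacobi coefficient and the first Taylor coefficient along the diagonal are familiar tools from [GN2] and [CG]. We apply them at all cusps and all components of the divisor at once. The divisor then gives an eigenfunction, with eigenvalue $1/6$, of an averaging operator on $\mathbb P^3(\mathbb Z/N)$. We compute the spectrum of this operator for every $N$.

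In § 6 the same theorem gives the first Betti number of every level subgroup of the mapping class group of genus 2.

## § 1. The Humbert surface $H_1$ and five infinite products

Let $L_4=\mathbb Z^4$ have the standard symplectic form, with $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$. A *plane* is a rank 2 sublattice on which this form is unimodular. Planes modulo $N$ are defined in the same way. A *point* modulo $N$ is a primitive vector of $L_4/NL_4$ up to units.

Let $\Gamma(N)\subset Sp_4(\mathbb Z)$ be the principal congruence subgroup. Its orbits on primitive vectors and on planes correspond bijectively to primitive vectors and planes modulo $N$.

For integral $\beta=(n,l,m;g,h)$ with $l^2-4nm-4gh=1$, let $H_\beta=H_{-\beta}$ be the surface (0.2). Let $H_1$ be the union of these surfaces. By Humbert's lemma they are the $Sp_4(\mathbb Z)$-translates of the diagonal $z=0$.

Distinct surfaces are disjoint. Indeed, the scalar product $ll'-2(nm'+mn'+gh'+hg')$ is odd, so two independent vectors $\beta,\beta'$ never span a positive definite space.

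Under the identification of [GN1, § 1], a plane $A$ with symplectic basis $u,w$ gives the vector
$$
\beta_A=u\wedge w-\tfrac12(e_1\wedge e_3+e_2\wedge e_4).
$$
This is an equivariant bijection between planes and vectors $\beta$, and $\beta_{A^\perp}=-\beta_A$. The class of $A$ modulo $N$ corresponds to $n,m,g,h$ modulo $N$ together with $l$ modulo $2N$. The plane $A_0=\mathbb Ze_2+\mathbb Ze_4$ gives the diagonal. The planes containing $e_2$ give the surfaces $z=\lambda\tau+\mu$ with $\lambda,\mu\in\mathbb Z$.

**Definition 1.1.** A *diagonal form* is a non-zero meromorphic function on $\mathbb H_2$, without zeros or poles outside $H_1$, some positive power of which is modular of integral weight for some $\Gamma(N)$. The group of diagonal forms modulo constants is denoted by $\mathcal D$.

Every subgroup of finite index in $Sp_4(\mathbb Z)$ contains some $\Gamma(N)$ and has finite abelianization [BMS]. So the definition includes all forms of weight in $\frac12\mathbb Z$ with divisor in $H_1$, whatever their group and multiplier system. We write $c(A)=c(\beta_A)$ for the order of a diagonal form along $H_{\beta_A}$. Thus $c(A)=c(A^\perp)$.

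We use Borcherds' product theorem [Bo] in the form of [GN2, Theorem 2.1]. Let $\sum f(n,l)q^nr^l$ be a weak Jacobi form of weight $0$ and index $t$ with integral coefficients. Put
$$
\rho=\Bigl(\tfrac1{24}\sum_l f(0,l),\ \tfrac12\sum_{l>0}lf(0,l),\ \tfrac14\sum_l l^2f(0,l)\Bigr).
$$
Write $\alpha>0$ if $n,m\ge0$, with $l<0$ when $n=m=0$. Then
$$
\mathbf q^\rho\prod_{\alpha>0,\ t\mid m}(1-\mathbf q^\alpha)^{f(nm/t,\,l)}\tag{1.1}
$$
continues to a meromorphic form of weight $f(0,0)/2$ for the paramodular group of level $t$, with a multiplier system of finite order. Its divisor is $\sum f((nm+gh)/t,l)\,H_\beta$. The sum runs over integral $\pm\beta$ with $t\mid m$, $t\mid h$ and $l^2-4nm-4gh>0$.

Let $\vartheta$ be the odd Jacobi theta function. The quintuple product identity gives
$$
\xi(\tau,z):=\frac{\vartheta(\tau,2z)}{\vartheta(\tau,z)}=\frac1{\eta(\tau)}\sum_{l\in\mathbb Z}\Bigl(\frac{12}l\Bigr)q^{l^2/24}r^{l/2}.\tag{1.2}
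$$
Take $\phi_{0,1}$ and $\phi_{0,2}$ from [GN1, (4.11), (5.13)], and put
$$
\phi_{0,3}=\xi^2,\qquad\phi_{0,4}=\frac{\vartheta(\tau,3z)}{\vartheta(\tau,z)},\qquad\phi_{0,6}=\xi(\tau,2z).
$$
For $t=1,2,3,4,6$, the function $\phi_{0,t}=\sum f_t(n,l)q^nr^l$ is a weak Jacobi form of weight $0$ and index $t$ (see [GN2]). Its $q^0$-term is $r+(12/t-2)+r^{-1}$. Let $D_t$ be its product (1.1).

Then $D_1=\frac1{64}\Delta_5$, and $D_2=F_2$ up to sign. For $t\le4$ the form $D_t$ is a correction of $\mathfrak g_t$ ([GN1], [GN2]).

**Lemma 1.2.** *$D_t$ is a diagonal form of weight $6/t-1$. Its order $c_t(\beta)$ is zero unless $t\mid m$ and $t\mid h$. In that case it equals $1$ for $t\le4$ and $\left(\frac{12}l\right)$ for $t=6$.*

*Proof.* The coefficient $f_t(n,l)$ depends only on $l^2-4tn$ and on $l$ modulo $2t$, so we may assume $|l|\le t$. For $t\le4$, the inequalities $l^2>4tn\ge0$ force $n=0$, and only $l=\pm1$ contributes. For $t=6$ we read off the coefficients from (1.2). ∎

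## § 2. Two relations between the orders of a diagonal form

Let $\Phi$ be a diagonal form. After taking a power and multiplying by a power of $\Delta_5^2$, it becomes holomorphic of integral weight $k$ for some $\Gamma(N)$. The definitions and relations of this section are additive in $\Phi$, so we assume that this is the case.

For $\gamma\in Sp_4(\mathbb Z)$, let $a(\gamma e_2)$ be the least exponent of $\exp(2\pi i\omega)$ in $\Phi|_k\gamma$. This defines a $\Gamma(N)$-invariant rational function $a$ on primitive vectors.

**Lemma 2.1.** *Let $(\tau,z)$ be close to a given point $(\tau_0,z_0)$, and let $s=\exp(2\pi i\omega/N)$ be small. Then*
$$
\Phi=\exp(2\pi i\,a(e_2)\omega)\,(z-\lambda\tau-\mu)^{c(A)}\,\Psi(\tau,z,s),
$$
*where $\Psi$ is holomorphic and nowhere zero, also for $s=0$. The middle factor occurs only if $z_0=\lambda\tau_0+\mu$ with $\lambda,\mu\in\mathbb Z$, and then $A$ is the corresponding plane.*

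*Proof.* The point $Z=X+iY$ defines the norm $Y^{-1}[x-Xy]+Y[y]$ on vectors $(x,y)\in L_4$, equivariantly. If $Z\in H_{\beta_A}$, then $A$ and $A^\perp$ are orthogonal for this norm. Every shortest non-zero vector then lies in $A$ or in $A^\perp$.

In the region considered, $e_2$ is a shortest vector. So only the surfaces $z=\lambda\tau+\mu$ meet this region.

It follows that $\Psi$ is holomorphic, has no zeros with $s\ne0$, and does not vanish identically on $s=0$. A non-empty zero set has pure codimension one, so $\Psi$ has no zeros. ∎

Let $Ra(A)$ be the average of $a$ over the primitive vectors of $A/NA$. Let $R^*c(v)$ be the average of $c$ over the planes modulo $N$ which contain $v$. Neither average changes if $N$ is replaced by a multiple.

**Proposition 2.2.** *For every diagonal form of weight $k$,*
$$
2a=R^*c,\qquad c+k=12\,Ra.\tag{2.1}
$$

*Proof.* Replacing $\Phi$ by $\Phi|_k\gamma$, it is enough to check these relations at $e_2$ and at $A_0$.

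The first Fourier–Jacobi coefficient of $\Phi$ has index $a(e_2)$. For fixed $\tau$ it therefore has $2a(e_2)N^2$ zeros on $\mathbb C/N(\mathbb Z\tau+\mathbb Z)$. By Lemma 2.1 these zeros are the points $\lambda\tau+\mu$, with multiplicities $c(A)$. Here $A$ runs through the $N^2$ planes modulo $N$ containing $e_2$. This gives the first relation.

Let $F(\tau,\omega)$ be the value of $\Phi/z^{c(A_0)}$ at $z=0$. It has no zeros, because the components of $H_1$ are disjoint. For fixed $\tau$ it is a modular form in $\omega$ of weight $k+c(A_0)$ and level $N$.

For $\gamma\in SL(A_0)$, Lemma 2.1 applied to $\Phi|_k\gamma$ shows that $F|\gamma$ has order $a(\gamma e_2)$ in $\exp(2\pi i\omega)$. By the valence formula, the average of these orders is $(k+c(A_0))/12$. ∎

The first relation shows that $a$ is a function on points modulo $N$. Let $\bar a$ and $\bar c$ be the mean values. Averaging (2.1) gives $k=10\bar a=5\bar c$, so $a$ and $c$ determine each other. If $c=0$, then $k=0$ and $\Phi$ is constant. Thus $\Phi\mapsto a$ is injective on $\mathcal D$.

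For $a_0=a-\bar a$, the relations (2.1) and the symmetry of $c$ give
$$
R^*Ra_0=\tfrac16a_0,\qquad Ra_0(A)=Ra_0(A^\perp).\tag{2.2}
$$

## § 3. The operator $R^*R$ and the classification of diagonal forms

By the Chinese remainder theorem, $R$ and $R^*$ are tensor products over the prime powers dividing $N$.

For $j\ge1$, let $E_{p^j}$ be the space of rational functions on points modulo $p^j$ with sum zero on each fibre of the reduction modulo $p^{j-1}$. For $j=1$ this means mean zero. The space of all functions on points modulo $p^J$ is $\mathbb Q\oplus E_p\oplus\dots\oplus E_{p^J}$.

We extend $a\in E_{p^j}$ by zero to $L_4/p^jL_4$ and put
$$
\mathcal Fa(v)=p^{-2j}\sum_u\exp(2\pi i\langle u,v\rangle/p^j)\,a(u).
$$
Then $\mathcal F^2=1$. We need $\mathcal F$ only on $E_p$ and $E_4$, and we shall see that it preserves these spaces. On them, Poisson summation gives
$$
R(\mathcal Fa)(A)=Ra(A^\perp).\tag{3.1}
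$$

**Lemma 3.1.** *The space $E_p$ is the sum of the eigenspaces $E_p^\pm$ of $\mathcal F$. They are absolutely irreducible under $Sp_4(\mathbb F_p)$, and*
$$
\dim E_p^+=\frac{p(p+1)^2}2,\qquad\dim E_p^-=\frac{p(p^2+1)}2.
$$
*The operator $R^*R$ acts by $\dfrac{p-1}{p(p+1)}$ on $E_p^+$ and by $\dfrac1p$ on $E_p^-$.*

*Proof.* For $a\in E_p$ we have $\mathcal Fa(0)=0$ and $p\,\mathcal Fa(v)=\sum_{u\perp v}a(u)$, a sum over points.

On the space of all functions, the operator on the right has trace $p^3+p^2+p+1$. It acts on constants by $p^2+p+1$. So $\mathcal F$ has trace $p^2$ on $E_p$, which gives the dimensions. The group has three orbits on ordered pairs of points, which gives irreducibility.

There are $p^2$ planes through $v$, each with $p+1$ points. Each point $u\not\perp v$ lies in exactly one of them. Hence
$$
(p+1)R^*Ra(v)=a(v)+p^{-2}\sum_{u\not\perp v}a(u)=a(v)-p^{-1}\mathcal Fa(v).\qquad∎
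$$

**Lemma 3.2.** *For $j\ge2$ we have on $E_{p^j}$*
$$
R^*R=\frac{1-\Pi}{(p+1)p^{j-1}},\qquad\Pi a(v)=p^{-2}\sum_{w\in v^\perp/v}a(v+p^{j-1}w).
$$
*Here $v^\perp/v$ is taken modulo $p$, and $\Pi$ is a projection.*

*The kernel of $\Pi$ in $E_4$ is stable under $\mathcal F$. Its subspace $E_4^+$ of $\mathcal F$-fixed functions is absolutely irreducible under $Sp_4(\mathbb Z/4)$ and has dimension $45$.*

*Proof.* The points other than $v$ on the planes through $v$ form the sets
$$
\Omega_i=\{v+p^iw:\langle v,w\rangle\text{ is a unit}\},\qquad0\le i\le j-1.
$$
The stabilizer of $v$ is transitive on each $\Omega_i$. For $i\le j-2$ the set $\Omega_i$ is a union of fibres modulo $p^{j-1}$, so it contributes nothing to $R^*Ra(v)$.

The set $\Omega_{j-1}$ has $p^3-p^2$ points. The sum of $a$ over it is $-p^2\,\Pi a(v)$, because the sum over the fibre through $v$ is zero. A plane through $v$ has $(p+1)p^{j-1}$ points, and $p-1$ of them lie in $\Omega_{j-1}$. This proves the formula.

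For non-zero $v,v'\in L_4/2L_4$, consider the functions on $L_4/4L_4$ which are supported on the class $v$ and satisfy
$$
a(u+2w)=(-1)^{\langle v',w\rangle}a(u).
$$
They form a line $\ell(v,v')$, and they are even exactly when $v\perp v'$. So $E_4$ is the sum of the lines $\ell(v,v')$ with $v\perp v'$.

The kernel of $\Pi$ is the sum of the $90$ such lines with $v\ne v'$. The transform $\mathcal F$ exchanges $\ell(v,v')$ and $\ell(v',v)$. Thus $E_4^+$ is a sum of $45$ lines, indexed by the unordered pairs $\{v,v'\}$, and the group permutes these lines transitively.

Finally, $\Gamma(2)/\Gamma(4)$ is the group of symmetric bilinear forms $B$ on $L_4/2L_4$. It acts on the line of $\{v,v'\}$ by $(-1)^{B(v,v')}$. These $45$ characters are distinct, since the products $vv'$ in the symmetric algebra are distinct. Irreducibility follows. ∎

**Theorem 3.3.** (a) *The map $\Phi\mapsto a$ identifies $\mathcal D\otimes\mathbb Q$ with*
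$$
\mathcal E=\mathbb Q\oplus E_2^+\oplus E_3^+\oplus E_4^+\oplus(E_2^-\otimes E_3^-).
$$
*The summands are irreducible representations of $Sp_4(\mathbb Z)$, of levels $1,2,3,4,6$ and dimensions $1,9,24,45,75$. In particular $\mathcal D\cong\mathbb Z^{154}$, and the divisor of every diagonal form is invariant under $\Gamma(12)$.*

(b) *Every diagonal form has a positive power which is a constant times a product of integral powers of the forms $D_t|\gamma$, with $t\in\{1,2,3,4,6\}$ and $\gamma\in Sp_4(\mathbb Z)$.*

(c) *Let $c$ be an integral function on planes modulo $N$ with $c(A)=c(A^\perp)$. It is the divisor of a diagonal form if and only if $c-6RR^*c$ is constant. The weight is then $5\bar c$.*

*Proof.* We first solve (2.2). The eigenvalues of $R^*R$ are products of local eigenvalues. By Lemmas 3.1 and 3.2, the local eigenvalues at $p$ other than $1$ are
$$
\frac1p,\qquad\frac{p-1}{p(p+1)},\qquad\frac1{(p+1)p^{j-1}}\ \ (j\ge2),\qquad0.
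$$
Such a number equals $1/6$ only on $E_2^+$, on $E_3^+$, and on the kernel of $\Pi$ in $E_4$. Each is at most $1/p$. So a product over two or more primes equals $1/6$ only in the case $\frac12\cdot\frac13$, that is, on $E_2^-\otimes E_3^-$.

The operator $R$ is injective on the $\frac16$-eigenspace. By (3.1), the second condition in (2.2) therefore says that $a_0$ is fixed by $\mathcal F$, acting on all tensor factors. This holds on $E_2^+$, $E_3^+$ and $E_2^-\otimes E_3^-$. At level $4$ it cuts out $E_4^+$. Hence $a\in\mathcal E$.

Conversely, the image of $\mathcal D\otimes\mathbb Q$ is a subrepresentation of $\mathcal E$. The five summands are irreducible and have different dimensions. So it is enough to find, for each summand, a form with a non-zero component in it.

By Lemma 1.2, $c_t$ is invariant under $\Gamma(t)$. Moreover:

- $c_1$ is a non-zero constant, while $c_2$ and $c_3$ are not constant.
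- $c_4$ is not invariant under $\Gamma(2)$.
- $c_6$ is not the sum of a function modulo $2$ and a function modulo $3$. Indeed, it vanishes on a whole class modulo $2$ and on a whole class modulo $3$, and such a sum would then be zero.

Thus $D_t$ has a non-zero component in the summand of level $t$. Since $\mathcal D$ embeds in the integral functions on planes modulo $12$, this proves (a) and (b).

The condition in (c) is necessary by (2.1). If it holds, then $a=\frac12R^*c$ satisfies (2.1) for a suitable $k$, so $a\in\mathcal E$. Hence a positive multiple of $c$ is the divisor of a diagonal form. We can extract the corresponding root because $\mathbb H_2$ is simply connected. ∎

## § 4. Diagonal forms which are units at the cusp

Put $\Lambda=\mathbb Ze_1+\mathbb Ze_2$. Let $\mathcal T$ be the group of translations $Z\mapsto Z+B$ by integral symmetric matrices. It acts on $L_4$ by $(x,y)\mapsto(x+By,y)$.

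For a holomorphic form and a primitive $v\in\Lambda$, the definition of $a$ gives
$$
a(v)=\min\{\alpha(v):\mathbf q^\alpha\text{ occurs in the Fourier expansion}\}.\tag{4.1}
$$

**Lemma 4.1.** *The $\mathcal T$-invariant functions in $\mathcal E$ which vanish on $\Lambda$ form a space of dimension at most $5$.*

*Proof.* Modulo $p$, the $\mathcal T$-orbits of points are the $p+1$ points $v$ of $\Lambda$ and the $p+1$ sets $v^\perp\setminus\Lambda$. So the invariants in $E_p$ have dimension $2p+1$.

Let $\varphi$ be a function of mean zero supported on $\Lambda$. Then $\mathcal F\varphi$ vanishes on $\Lambda$. Hence $\varphi\pm\mathcal F\varphi$ is an invariant in $E_p^\pm$ with restriction $\varphi$. The indicator function of $\Lambda$ minus its mean is one further invariant, and it lies in $E_p^+$. So the invariants in $E_p^+$ and $E_p^-$ have dimensions $p+1$ and $p$.

In $E_4^+$, invariance under $\mathcal T\cap\Gamma(2)$ leaves only the pairs $\{v,v'\}$ which meet $\Lambda/2\Lambda$. Three of these lie in $\Lambda/2\Lambda$, and the other twelve form three $\mathcal T$-orbits. So the invariants have dimension at most $6$. If $\varphi\in E_4$ is supported on $\Lambda/4\Lambda$, then $\Pi\varphi=0$, and $\varphi+\mathcal F\varphi$ is an invariant in $E_4^+$ with restriction $\varphi$.

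The image of $\mathcal T$ modulo $6$ is the product of its images modulo $2$ and $3$. Altogether,
$$
\dim\mathcal E^{\mathcal T}\le1+3+4+6+2\cdot3=20.
$$
The restrictions to $\Lambda$ include the constants, the functions $\varphi$ above of levels $2,3,4$, and the products of those of levels $2$ and $3$. These span a space of dimension $1+2+3+3+6=15$. So the kernel of restriction has dimension at most $5$. ∎

We now construct five such forms. For $t\le4$ and $\alpha\in S_1$, put $\mu_t(\alpha)=f_t(nm/t,l)$ if $t\mid m$, and $\mu_t(\alpha)=0$ otherwise.

For $x\in\mathbb P^1(\mathbb Z/t)$, choose $C\in GL_2(\mathbb Z)$ whose second column represents $x$, and put
$$
\mu_{t,x}(\alpha)=\mu_t(\alpha\circ C),\qquad D_{t,x}(Z)=D_t(C^{-1}Z\,{}^tC^{-1}).
$$
The form $D_{t,x}$ has simple zeros on the surfaces $\beta=(\alpha;g,h)$ with $t\mid h$ and $t\mid\alpha(x)$, and no others. Up to a constant and a monomial, it equals $\prod_{\alpha>0}(1-\mathbf q^\alpha)^{\mu_{t,x}(\alpha)}$. This is because a change of chamber reverses only finitely many real roots.

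Let $t=2,3,4$ and $t\mid h$. Then $l^2-4nm\equiv1\bmod4t$, so $\alpha$ has exactly two zeros on $\mathbb P^1(\mathbb Z/t)$. Hence $\prod_xD_{t,x}$ is the square of a form $P_t$ with simple zeros exactly where $t\mid h$. The forms $P_2,P_3,P_4$ are $\nabla_3,\nabla_2,\nabla_{3/2}$ of [CG]. We normalize their products to have leading coefficient $1$, and put
$$
Y=\frac{D_1}{P_3},\qquad\sigma_t=\frac12\sum_x\mu_{t,x},\qquad
\nu_b=\sigma_2-\mu_{2,b}-\sigma_4+\sum_{x\equiv b\bmod2}\mu_{4,x}.
$$

**Proposition 4.2.** *The forms $V$, $U_b$, $Y$ are holomorphic diagonal forms with simple zeros. Each is a product $\prod(1-\mathbf q^\alpha)^{\varepsilon(\alpha)}$ over the non-zero positive semidefinite $\alpha\in S_1$, with the following data.*

| form | weight | zeros $H_\beta$ | exponents $\varepsilon$ |
|---|---|---|---|
| $V$ | $2$ | $h$ odd | $\mu_1-\sigma_2$ |
| $U_b$ | $1/2$ | $h\equiv2\bmod4$ and $\alpha(b)$ odd | $\nu_b$ |
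| $Y$ | $3$ | $3\nmid h$ | $\mu_1-\sigma_3$ |

*All five are $W_1$-invariant and have integral Fourier coefficients. They give a basis of the space in Lemma 4.1.*

*Proof.* The components of $H_1$ fall into ten $\Gamma(2)$-orbits. These are given by $(n,m,g,h)$ modulo $2$ with $nm+gh$ even. The ten even theta constants are modular for $\Gamma(2)$, have non-empty divisors, and have product $\Delta_5$. So each vanishes simply on exactly one orbit.

The group $\mathcal T$ permutes the four $\theta_b$ transitively. When $h$ is even, it preserves $n,m,h$ modulo $2$. So the $\theta_b$ belong to the four orbits with $h$ odd. The form $\theta_0$ is $GL_2(\mathbb Z)$-invariant, so its orbit has $n,m$ odd. The other three orbits have $g\equiv nm\equiv0\bmod2$.

Substituting $2Z$ for $Z$ replaces $(\alpha;g,h)$ by $(\alpha;g/2,2h)$. So $U_b$ vanishes on the surfaces with $h\equiv2\bmod4$ and $\alpha$ in one fixed class modulo $2$. This class is non-zero at exactly one point of $\mathbb P^1(\mathbb F_2)$. That point is $b$, since $U_b$ is invariant under the stabilizer of $b$ in $GL_2(\mathbb Z)$. The divisor of $Y$ is clear from its definition.

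Comparing divisors, we have up to constants
$$
V=\frac{D_1}{P_2},\qquad U_b=\frac{P_2\prod_{x\equiv b}D_{4,x}}{D_{2,b}\,P_4}.
$$
None of the five divisors contains a surface with $h=0$. Hence the exponents of indefinite $\alpha$ cancel in the products. Every plane containing a primitive vector of $\Lambda$ has $h=0$, so (2.1) gives $a=0$ on $\Lambda$. The leading monomials are therefore equal to $1$. This proves the product formulas.

The five divisors are linearly independent and $\mathcal T$-invariant, so they give a basis. The group $W_1$ acts trivially on $S_1/2S_1$ and preserves $h$. Hence it preserves the divisors, and it fixes the forms because their constant terms are $1$.

Integrality is evident for $V$ and $U_b$. For $Y$ we show that $\sigma_3$ is integral. The coefficient $f_3(n,l)$ depends only on $l^2-12n$. So $2\sigma_3(\alpha)$ is a single coefficient $f_3(n',l')$ multiplied by the number of zeros of $\alpha$ on $\mathbb P^1(\mathbb F_3)$.

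If this number is odd, then $3$ divides the discriminant of $\alpha$, and so $3\mid l'$. Now $\phi_{0,3}\equiv\xi(2\tau,2z)\bmod2$, and (1.2) shows that $f_3(n',l')$ is then even. ∎

## § 5. The 2-reflective corrections and their root multiplicities

**Theorem 5.1.** (a) *The 2-reflective corrections of $\mathfrak g_1$ are exactly the forms*
$$
D_1\,V^i\,U_{10}^{i_{10}}U_{01}^{i_{01}}U_{11}^{i_{11}}\,Y^j
$$
*with integral exponents satisfying*
$$
\min(0,i,i_{10},i_{01},i_{11})+\min(0,j)\ge-1.
$$
*The weight is $5+2i+\frac12\sum_bi_b+3j$, and the root multiplicities are*
$$
\operatorname{mult}=\mu_1+i(\mu_1-\sigma_2)+\sum_bi_b\nu_b+j(\mu_1-\sigma_3).
$$
*Exactly $17$ of these forms have simple zeros: the sixteen with $j=0$ and $i,i_b\in\{0,-1\}$, and $D_1/Y=\nabla_2$.*

(b) *The 2-reflective corrections of $\mathfrak g_2$ are exactly the forms $D_2\,(U_{10}U_{11})^i$ with integral $i\ge-1$. The weight is $2+i$, and*
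$$
\operatorname{mult}=\mu_2+i(\nu_{10}+\nu_{11}).
$$
*The zeros are simple exactly for $i=0,-1$.*

(c) *For $t=3,4$, the only 2-reflective correction of $\mathfrak g_t$ is $D_t$.*

*Proof.* Let $\Phi$ be a 2-reflective correction of $\mathfrak g_t$. Its exponents lie in $\rho_t+S_t$. So its divisor is invariant under $\mathcal T$ and under $\omega\mapsto\omega+1/t$.

Substituting $\tau+1$ for $\tau$ in (0.2) replaces $(m,g)$ by $(m-h,g+n)$. A surface determines its vector $\beta$ up to sign, so $m-h\in t\mathbb Z$ for every component of the divisor. Therefore, whatever $M$ is, $\Phi$ is a diagonal form and
$$
c(\beta)=0\quad\text{unless }t\mid m\text{ and }t\mid h.\tag{5.1}
$$

In (0.1), every $w\rho_t$ occurs with coefficient $\pm1$, and every $w\alpha$ is positive semidefinite. So (4.1) gives $a(v)=\min_w(w\rho_t)(v)$ for $v\in\Lambda$. The same holds for $D_t$. Thus the function $a$ of $\Phi/D_t$ is $\mathcal T$-invariant and vanishes on $\Lambda$.

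By Theorem 3.3 and Proposition 4.2, there are rational numbers $i,i_b,j$ with
$$
c=c_t+i\,[h\text{ odd}]+\sum_bi_b\,[h\equiv2\bmod4,\ \alpha(b)\text{ odd}]+j\,[3\nmid h],\tag{5.2}
$$
where brackets denote indicator functions.

The first four conditions are mutually exclusive, and all fail when $4\mid h$. Also, the classes of a plane modulo $4$ and modulo $3$ can be prescribed independently. Since $c$ is integral, $i,i_b,j$ are therefore integers. Comparing the coefficients of $\mathbf q^{\rho_t}$ gives
$$
\Phi=D_t\,V^i\prod_bU_b^{i_b}\,Y^j.
$$

*The case $t=1$.* The values of (5.2) are the numbers $1+u+u'$ with $u\in\{0,i,i_{10},i_{01},i_{11}\}$ and $u'\in\{0,j\}$. They are all non-negative exactly under the inequality in (a). They all lie in $\{0,1\}$ exactly in the $17$ listed cases.

*The case $t=2$.* Apply (5.1) to vectors with $m$ odd. Taking $4\mid h$, then $h$ odd, then $h\equiv2\bmod4$, we get $j=i=i_{01}=0$. The translation $\omega\mapsto\omega+\frac12$ exchanges $U_{10}$ and $U_{11}$, so $i_{10}=i_{11}$. Where $m$ and $h$ are even, $c$ then takes the values $1$ and $1+i_{10}$.

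*The cases $t=3,4$.* For $t=3$, apply (5.1) to vectors with $3\nmid m$. For $t=4$, apply it first to vectors with $m$ odd and $4\mid h$, and then to vectors with $4\nmid h$. In both cases all five exponents vanish.

It remains to check that the forms listed in (a) and (b) are corrections. They are holomorphic by (5.2), and their divisors have the form (0.2) with $M=4t$.

Each of them is $D_t$ times a series with integral coefficients, constant term $1$, and positive semidefinite exponents. These exponents lie in $S_t$, and the series is $W_t$-invariant. For $t=1$ this is Proposition 4.2. For $t=2$, note that $U_{10}U_{11}$ is invariant under $\omega\mapsto\omega+\frac12$, and that its divisor $\{\alpha\in S_2,\ h\equiv2\bmod4\}$ is $W_2$-invariant.

So each listed form is anti-invariant under $W_t$. It has integral coefficients, exponents in $\rho_t+S_t$, and coefficient $1$ at $\rho_t$. Collecting the exponents into $W_t$-orbits, as in the proof of [GN1, Theorem 2.3], gives (0.1). The multiplicities are the exponents of the product expansion, and Proposition 4.2 supplies them. ∎

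**Remark 5.2.** The symmetry group of the Dynkin diagram of $G_1$ permutes the three forms $U_b$. Up to this symmetry there are nine strongly 2-reflective corrections of $\mathfrak g_1$: the form $\nabla_2$, and one quotient of theta constants in each weight $\frac32,2,\frac52,\dots,5$.

Twelve of the seventeen corrections are not symmetric, so they cannot occur for the groups $\Gamma_0(N)$. The asymmetry is already visible on isotropic roots:
$$
\operatorname{mult}(1,0,0)=10+8i+2(i_{10}+i_{11}-i_{01})+9j.
$$

## § 6. Appendix: Level subgroups of the mapping class group of genus 2

For $\Gamma\subset Sp_4(\mathbb Z)$ of finite index, let $\operatorname{Mod}_2(\Gamma)$ be its preimage in the mapping class group of a closed surface of genus $2$. In genus at least $3$, the analogous groups have first Betti number zero by a theorem of Hain [H]. McCarthy [Mc] showed that this fails in genus $2$ for $\Gamma(N)$ when $2\mid N$ or $3\mid N$.

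**Corollary 6.1.** *Let $\mathcal E_0\subset\mathcal E$ be the sum of the four non-trivial summands. Then $H^1(\operatorname{Mod}_2(\Gamma),\mathbb Q)\cong\mathcal E_0^{\,\Gamma}$. In particular,*
$$
b_1\bigl(\operatorname{Mod}_2(\Gamma(N))\bigr)=9\,[2\mid N]+24\,[3\mid N]+45\,[4\mid N]+75\,[6\mid N].
$$

*Proof.* Choose $N\ge3$ with $\Gamma(N)\subset\Gamma$. By Torelli's theorem, $X=\Gamma(N)\backslash(\mathbb H_2\setminus H_1)$ is the moduli space of genus $2$ curves with level $N$ structure. Its fundamental group is $\operatorname{Mod}_2(\Gamma(N))$.

Let $\overline X$ be a smooth projective compactification of $\Gamma(N)\backslash\mathbb H_2$. Its fundamental group is a quotient of $\Gamma(N)$, so $H^1(\overline X,\mathbb Q)=0$. Thus $H^1(X,\mathbb Q)$ is the space of homologically trivial rational divisors supported on $\overline X\setminus X$. Since $\operatorname{Pic}^0(\overline X)=0$, this space is $(\mathcal O(X)^\times/\mathbb C^\times)\otimes\mathbb Q$.

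The units on $X$ are the $\Gamma(N)$-invariant diagonal forms of weight $0$. So Theorem 3.3 gives $H^1(X,\mathbb Q)\cong\mathcal E_0^{\,\Gamma(N)}$, equivariantly. Taking invariants under $\Gamma/\Gamma(N)$ finishes the proof. ∎

For $N=2$ this gives $9$, the first Betti number of $M_{0,6}$. For $N=4$ it gives $54$, in agreement with the formula of Kordek and Margalit [KM].

## References

[BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$*, Publ. Math. IHÉS 33 (1967).

[Bo] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).

[CG] F. Cléry, V. Gritsenko, *Siegel modular forms of genus 2 with the simplest divisor*, Proc. London Math. Soc. 102 (2011).

[GN1] V. Gritsenko, V. Nikulin, *Siegel automorphic form corrections of some Lorentzian Kac–Moody Lie algebras*, Amer. J. Math. 119 (1997); alg-geom/9504006.

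[GN2] V. Gritsenko, V. Nikulin, *Automorphic forms and Lorentzian Kac–Moody algebras. Part II*, Internat. J. Math. 9 (1998).

[GN3] V. Gritsenko, V. Nikulin, *Lorentzian Kac–Moody algebras with Weyl groups of 2-reflections*, Proc. London Math. Soc. 116 (2018); arXiv:1602.08359.

[GS] S. Govindarajan, S. Samanta, *BKM Lie superalgebras from counting twisted CHL dyons – II*, arXiv:1905.06083.

[H] R. Hain, *Torelli groups and geometry of moduli spaces of curves*, MSRI Publ. 28 (1995).

[KM] K. Kordek, D. Margalit, *Representation stability in the level 4 braid group*, Math. Ann. (2022).

[Mc] J. McCarthy, *On the first cohomology group of cofinite subgroups in surface mapping class groups*, Topology 40 (2001).
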